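\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\begin{document}

\title[Quadratic twists determine $\GL(3)$ cusp forms]
{A short proof that central values of quadratic twists determine $\GL(3)$ cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
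Let $\phi$ be a Hecke--Maass cusp form for $\SL(3,\mathbb{Z})$. Hua and Huang
showed that the values $L(\frac12,\phi\otimes\chi_{8d})$, known up to a common
factor, determine $\phi$ up to duality. We give a short proof that needs neither
a recursive square-free sieve nor correction polynomials. The square-free
condition is given its own complex variable, and Bochner's tube theorem then
takes the place of the sieve. The proof also shows that these sequences of
central values are linearly independent, apart from the relation between a form
and its dual.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The problem of recovering an automorphic form from the central values of its
twists goes back to Luo and Ramakrishnan \cite{LR97}, who solved it for quadratic
twists of holomorphic newforms. On $\GL(3)$, Chinta and Diaconu \cite{CD05}
settled the self-dual case by sieving the corrected double Dirichlet series of
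Bump, Friedberg and Hoffstein \cite{BFH04}. Kuan and Lesesvre \cite{KL20} carried
that method to number fields, with a conditional result for forms that are not
self-dual. Hua and Huang \cite{HH22} treated all Hecke--Maass cusp forms for
$\SL(3,\mathbb Z)$ unconditionally. They evaluated a twisted first moment,
uniformly in the twist, by combining Soundararajan's method \cite{So00} with a
recursion in the style of Young \cite{Yo13}. The purpose of this paper is to give
a simpler proof of their determination theorem.

Let $\phi$ be a normalized Hecke--Maass cusp form for $\SL(3,\mathbb Z)$, with
dual form $\tphi$, Langlands parameters $\gamma_1,\gamma_2,\gamma_3$, and
$L(s,\phi)=\sum_{n\ge1}A(n)n^{-s}$. For positive odd square-free $d$, put
$\chi_{8d}=(\frac{8d}{\cdot})$. The functional equation gives
\begin{equation}\label{eq:dual}
 L(\tfrac12,\phi\otimes\chi_{8d})=\kappa_\phi\,L(\tfrac12,\tphi\otimes\chi_{8d}),
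 \qquad
 \kappa_\phi=\prod_{i=1}^3
 \frac{\Gamma(\frac14+\frac{\gamma_i}2)}{\Gamma(\frac14-\frac{\gamma_i}2)} .
\end{equation}
The theorem says that no other proportionality occurs between distinct forms.

\begin{theorem}\label{thm:det}
Let $M$ be a nonzero integer and $\kappa\in\mathbb C^\times$. Suppose that the
normalized Hecke--Maass cusp forms $\phi,\phi'$ for $\SL(3,\mathbb Z)$ satisfy
\[
 L(\tfrac12,\phi\otimes\chi_{8d})=\kappa\,L(\tfrac12,\phi'\otimes\chi_{8d})
\]
for every positive odd square-free $d$ with $(d,M)=1$. Then $\phi=\phi'$ or
$\phi=\widetilde{\phi'}$. When $\prod_{i=1}^3\Gamma(\frac14-\frac{\gamma_i}2)$ is
not real, the first alternative is equivalent to $\kappa=1$ and the second to
$\kappa=\kappa_\phi$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HH22}, without the assumption made there that $M$ is
coprime to $3,5,7,11$.
\end{remark}

As in \cite{CD05}, we read off $\phi$ from a pole of a double Dirichlet series.
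For a positive odd integer $l$, set
\begin{equation}\label{eq:DR}
\begin{split}
 D_\phi(s,w;l)&=\sumflat_{d}\frac{\chi_{8d}(l)L(s,\phi\otimes\chi_{8d})}{d^w},\\
 R_\phi(s;l)&=\frac4{\pi^2}\sum_{\substack{n\text{ odd}\\ ln=\square}}
 \frac{A(n)}{n^s}\prod_{p\mid ln}\frac p{p+1},
\end{split}
\end{equation}
where $\flat$ restricts the sum to positive odd square-free integers. We will see
in \S\ref{sec:prelim} that the first series converges absolutely for
$\Re s>\frac13$, $\Re w>\frac32$, and the second for $\Re s>\frac12$.

\begin{theorem}\label{thm:pole}
The function $R_\phi(s;l)$ continues meromorphically to a neighbourhood of
$s=\frac12$, with at most a simple pole at that point. Call the residue
$r_\phi(l)$. The function $(w-1)^2D_\phi(\frac12,w;l)$ continues holomorphically
to $\Re w>\frac{79}{80}$, and its value at $w=1$ is $3r_\phi(l)$. If
$r_\phi(l)=0$, then
\[
 \operatorname*{Res}_{w=1}D_\phi(\tfrac12,w;l)
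 =R_\phi(\tfrac12;l)+\kappa_\phi R_{\tphi}(\tfrac12;l).
\]
\end{theorem}

Continuation to convex hulls is a standard tool for multiple Dirichlet series
\cite{BFH04,DGH03}. The work closest to ours is that of \v Cech \cite{Ce21,Ce24}.
From it we take the plan of using no correction polynomials, applying the
functional equation of imprimitive Dirichlet $L$-functions, and obtaining the
second polar line by reflection. The resulting Gauss sums are treated as in
\cite{So00}.

\v Cech evaluates the third moment of $L(\frac12,\chi_{8d})$ while staying in
$\Re w>\frac12$, with the help of the Lindel\"of bound on average. For a $\GL(3)$
cusp form, the large sieve bounds the sum of
$|L(\frac12,\phi\otimes\chi_{8d})|$ over $d\le X$ only by $X^{5/4+\varepsilon}$.
This loss is the reason for the recursion in \cite{HH22}.

Our way around it is the following device, which we have not seen elsewhere.
After multiplication by $\zeta(2w)$, the square-free condition on $d$ amounts to
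a weight $\prod_{p\mid 2ln}(1-p^{-2w})^{-1}$ on the coefficient $A(n)$. This
weight has poles on $\Re w=0$, whereas the dual sum converges only to the left of
that line. So we replace $2w$ in the weight by an independent variable $z$,
continue in $(s,w,z)$, and put $z=2w$ only after taking the convex hull.

\begin{remark}
In the proof, $l$ is fixed and the multiple Dirichlet series are estimated only
on compact sets. We never need $L(s,\sym^2\phi)$ to the left of $\Re s=1$, and the
separate estimate for $\sum_{n\le X}|A(n^2)|$ in \cite{HH22} is not used. The
moment formula of \cite{HH22}, with its exponent $\frac{19}{20}$ and its
uniformity in $l$, contains more information than Theorem \ref{thm:det} requires,
and we do not reprove it.
\end{remark}

Theorem \ref{thm:det} follows from the cases $r=1,2$ of the next result. The
general case takes no extra work.

\begin{theorem}\label{thm:indep}
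Let $M$ be a nonzero integer, and let $\phi_1,\dots,\phi_r$ be normalized
Hecke--Maass cusp forms for $\SL(3,\mathbb Z)$ such that
$\phi_i\notin\{\phi_j,\tphi_j\}$ for $i\ne j$. Then the $r$ functions
$d\mapsto L(\frac12,\phi_i\otimes\chi_{8d})$, on the positive odd square-free
integers coprime to $M$, are linearly independent over $\mathbb C$.
\end{theorem}

In \S\ref{sec:prelim} we state the standard results that we use and draw two
consequences from them. Theorem \ref{thm:pole} is proved in \S\ref{sec:pole}, and
Theorems \ref{thm:det} and \ref{thm:indep} are deduced from it in
\S\ref{sec:det}.

\section{Notation and preliminary results}\label{sec:prelim}

We write $\sigma,u,x$ for the real parts of $s,w,z$. Implied constants may depend
on $\phi$, $l$, $\varepsilon$, and on a compact set containing $s,w,z$. We use
the following facts about $\phi$.

\begin{enumerate}
\item[(a)] (See \cite[Chapters 6, 7 and 9]{Go06}.) The form $\tphi$ has
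coefficients $\overline{A(n)}$ and parameters
$\{-\gamma_i\}=\{\overline{\gamma_i}\}$. Put
\[
 P_p(t)=1-A(p)t+\overline{A(p)}t^2-t^3=\prod_{i=1}^3(1-\alpha_i(p)t).
\]
Let $\chi$ be a real primitive character of conductor $q\ge1$, with
$\chi(-1)=(-1)^\nu$ and $\nu\in\{0,1\}$. Then
$L(s,\phi\otimes\chi)=\prod_pP_p(\chi(p)p^{-s})^{-1}$ for $\sigma>1$. The function
\[
 \Lambda(s,\phi\otimes\chi)=\Big(\frac q\pi\Big)^{3s/2}
 \prod_{i=1}^3\Gamma\Big(\frac{s+\nu-\gamma_i}2\Big)\,L(s,\phi\otimes\chi)
\]
is entire, is bounded in vertical strips, and equals
$\Lambda(1-s,\tphi\otimes\chi)$.

\item[(b)] (Luo--Rudnick--Sarnak \cite{LRS99}.) We have
$|\alpha_i(p)|\le p^{2/5}$ and $|\Re\gamma_i|\le\frac25$.

\item[(c)] (Rankin--Selberg theory \cite{JS76,JS81,Sh81}.) The series
$\sum|A(n)|^2n^{-\sigma}$ converges for $\sigma>1$. At $s=1$, the function
\[
 L(s,\sym^2\phi)=\prod_p\prod_{i\le j}(1-\alpha_i(p)\alpha_j(p)p^{-s})^{-1}
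 =\frac{L(s,\phi\times\phi)}{L(s,\tphi)}
\]
has a simple pole if $\phi=\tphi$, and is finite and nonzero otherwise.

\item[(d)] (Strong multiplicity one \cite{JS81}, \cite[\S12.6]{Go06}.) Two distinct
normalized forms have different coefficients $A(p)$ at infinitely many primes $p$.
\end{enumerate}

Let $\rho_p=\max_i|\alpha_i(p)|\ge1$. Cauchy's bound for the roots of a polynomial
gives $\rho_p\le2+|A(p)|$, so by (c),
\begin{equation}\label{eq:rho}
 \sum_p\rho_p^2\,p^{-\sigma}<\infty\qquad(\sigma>1).
\end{equation}
Since $|A(p^j)|\le\binom{j+2}2\rho_p^j$, it follows from (b) that
\begin{equation}\label{eq:tail}
 \sum_{j\ge J}|A(p^j)|p^{-j\sigma}\ll(\rho_p\,p^{-\sigma})^J
 \qquad(\sigma\ge\tfrac12,\ J=0,1,2).
\end{equation}
Thus, for $\sigma>\frac12$, the Euler factors of
\begin{equation}\label{eq:squares}
 \sum_{n_1n_2=\square}\frac{|A(n_1)A(n_2)|}{(n_1n_2)^{\sigma}}
\end{equation}
are $1+O(\rho_p^2p^{-2\sigma})$, and this series converges. In the same way
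$R_\phi(s;l)$ converges absolutely for $\sigma>\frac12$.

The first lemma is a familiar consequence of Heath-Brown's quadratic large sieve
\cite[Corollary 2]{HB95}. With $\chi$ running over the real primitive characters
and $q$ denoting the conductor, the large sieve states that
\begin{equation}\label{eq:HB}
 \sum_{\chi:\,q\le X}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2
 \ll_\varepsilon(XN)^\varepsilon(X+N)
 \sum_{\substack{n_1,n_2\le N\\ n_1n_2=\square}}|a_{n_1}a_{n_2}|
\end{equation}
for all complex numbers $a_n$.

\begin{lemma}\label{lem:mean}
The series $\sum_\chi|L(s,\phi\otimes\chi)|\,q^{-u}$ converges locally uniformly
in the region $\sigma>\frac13$, $u>\max(1,\,2-\frac32\sigma)$. This region
contains $\{\sigma>\frac13,\ u>\frac32\}$ and $\{\sigma>\frac12,\ u>\frac54\}$.
\end{lemma}

\begin{proof}
Fix $c\ge\frac23$, and let $s$ lie in a compact subset of the strip
$1-c<\sigma<c$. By (a) and the residue theorem,
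$\Lambda(s,\phi\otimes\chi)=I_\phi(s,\chi)+I_{\tphi}(1-s,\chi)$, where
\[
 I_\phi(s,\chi)=\frac1{2\pi i}\int_{\Re y=c+1}
 \Lambda(y,\phi\otimes\chi)\,e^{(y-s)^2}\frac{\dd y}{y-s}.
\]
Suppose that $X\le q<2X$, and split the Dirichlet series in the integrand into
dyadic blocks $N\le n<2N$. We integrate each block on the line $\Re y=b$, with
$b=c$ if $N\le X^{3/2}$ and $b=c+1$ otherwise. No pole is crossed, and the gamma
factors are bounded on both lines. Cauchy's inequality, \eqref{eq:HB} and the
convergence of \eqref{eq:squares} give, uniformly in $\Im y$,
\[
 \sum_{\chi:\,q<2X}\Big|\sum_{N\le n<2N}\frac{A(n)\chi(n)}{n^y}\Big|
 \ll(XN)^\varepsilon\big(XN^{1/2-b}+X^{1/2}N^{1-b}\big).
\]
The conductor contributes a further factor $X^{3b/2}$. As $c\ge\frac23$, the
contribution of the block to $\sum_\chi|I_\phi(s,\chi)|$ is therefore
\[
 \ll(XN)^\varepsilon X^{1+3c/2}\min\big(1,\,XN^{-2/3}\big).
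\]
Sum over $N$, and treat $I_{\tphi}(1-s,\chi)$ likewise. Since $1/\Gamma$ is entire,
we obtain
\[
 \sum_{\chi:\,X\le q<2X}|L(s,\phi\otimes\chi)|\ll X^{1+3(c-\sigma)/2+\varepsilon}.
\]
Near a given point with $\sigma>\frac13$, take $c$ slightly larger than
$\max(\frac23,\sigma)$.
\end{proof}

For odd $m\ge1$ and a nonzero integer $k$, define $G_k(m)$ by
\[
 \sum_{a\bmod m}\Big(\frac am\Big)e^{2\pi iak/m}=
 \begin{cases}G_k(m),&m\equiv1\pmod4,\\ iG_k(m),&m\equiv3\pmod4.\end{cases}
\]
Write $k=k_1k_2^2$ with $k_1$ square-free and $k_2\ge1$, and let $v_p$ be the
$p$-adic valuation. The evaluation in \cite[Lemma 2.3]{So00} shows that $G_k(m)$
is multiplicative in $m$, and that
\begin{equation}\label{eq:gauss}
\begin{gathered}
 G_k(p)=\Big(\frac kp\Big)\sqrt p,\qquad G_k(p^j)=0\qquad(p\nmid k,\ j\ge2),\\
 |G_k(p^j)|\le p^{\,j/2+v_p(k_2)}\qquad(\text{all odd }p,\ j\ge0).
\end{gathered}
\end{equation}
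These sums appear in the functional equation of
\begin{equation}\label{eq:calL}
 \cL(w,m)=\sum_{d\ge1\text{ odd}}\Big(\frac{8d}m\Big)d^{-w}
 =\Big(\Big(\frac2m\Big)-2^{-w}\Big)m^{-w}
 \sum_{a=1}^m\Big(\frac am\Big)\zeta(w,a/m),
\end{equation}
where $\zeta(w,\alpha)$ is the Hurwitz zeta function. Part (ii) below is a form of
\cite[Proposition 2.3]{Ce21}.

\begin{lemma}\label{lem:hurwitz}
\textup{(i)} The function $(w-1)\cL(w,m)$ is entire and is $O(m^{1+|u|})$. Its
value at $w=1$ is $\frac12\prod_{p\mid m}(1-\frac1p)$ if $m$ is a square, and $0$
otherwise.

\textup{(ii)} For $u<0$ we have
\[
 \cL(w,m)=m^{-w}\sum_{\psi\bmod8}\psi(m)
 \sum_{k\ne0}c_{\psi,\sgn k}(w)\,|k|^{w-1}G_k(m),
\]
where $\psi$ runs over the four characters modulo $8$, and the $c_{\psi,\pm}(w)$
are holomorphic for $u<0$ and independent of $m$.
\end{lemma}

\begin{proof}
For (i), insert $\zeta(w,\alpha)=\alpha^{-w}+\zeta(w,1+\alpha)$ in
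\eqref{eq:calL}. The function $(w-1)\zeta(w,1+\alpha)$ is entire in $w$, equals
$1$ at $w=1$, and is bounded for $0\le\alpha\le1$ and $w$ in a compact set.

For (ii), insert Hurwitz's formula \cite[Theorem 12.6]{Ap76},
\[
 \zeta(w,\alpha)=\frac{\Gamma(1-w)}{(2\pi)^{1-w}}
 \sum_{k\ne0}e^{\frac{\pi i}2(w-1)\sgn k}\,|k|^{w-1}e^{2\pi ik\alpha}
 \qquad(u<0,\ 0<\alpha\le1).
\]
The resulting coefficient of $m^{-w}|k|^{w-1}G_k(m)$ depends only on $w$, $\sgn k$
and $m\bmod8$. Expand it in characters modulo $8$.
\end{proof}

We call a function \emph{holomorphic over} an open set $B\subset\mathbb R^n$ if it
is holomorphic on the tube $B+i\mathbb R^n$.

\begin{lemma}[Bochner's tube theorem]\label{lem:bochner}
A function holomorphic over a connected open set $B$ extends to a function
holomorphic over the convex hull of $B$.
\end{lemma}

\begin{proof}
This is \cite[Theorem 2.5.10]{Ho90}. No growth condition is required.
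\end{proof}

\section{Proof of Theorem \ref{thm:pole}}\label{sec:pole}

Put $g_z(m)=\prod_{p\mid m}(1-p^{-z})^{-1}$, which is $O(m^\varepsilon)$ for $x>0$.
For $\sigma>1$, $u>1$ and $x>0$, define
\begin{equation}\label{eq:Z}
 Z(s,w,z)=\sum_{n\text{ odd}}\frac{A(n)\,g_z(ln)\,\cL(w,ln)}{n^s}.
\end{equation}
Every positive odd integer is uniquely of the form $da^2$ with $d$ square-free, so
\begin{equation}\label{eq:split}
 \cL(w,m)=\sumflat_d\frac{\chi_{8d}(m)}{d^w}\sum_{(a,2m)=1}\frac1{a^{2w}}.
\end{equation}
The sum over $a$ equals $\zeta^{\{2\}}(2w)/g_{2w}(m)$, where
$\zeta^{\{2\}}(s)=(1-2^{-s})\zeta(s)$. Hence
\begin{equation}\label{eq:ZD}
 Z(s,w,2w)=\zeta^{\{2\}}(2w)\,D_\phi(s,w;l).
\end{equation}

We will show that $(w-1)Z$ is holomorphic over each of the convex sets
\begin{align*}
 B_0&=\{\sigma>2+|u|,\ x>0\},\\
 B_1&=\{\sigma>\tfrac13,\ u>\tfrac32,\ x>\tfrac23\},\\
 B_2&=\{\sigma+u>1,\ u<-\tfrac14,\ x>\tfrac12\}.
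\end{align*}
Over $B_0$ this follows directly from \eqref{eq:Z} and Lemma \ref{lem:hurwitz}(i).

\subsection{The region $B_1$}
Insert \eqref{eq:split} in \eqref{eq:Z}. Over $B_0\cap B_1$ all the sums converge
absolutely, and we get
\begin{equation}\label{eq:B1}
 Z(s,w,z)=\sumflat_d\frac{\chi_{8d}(l)}{d^w}\sum_{(a,2l)=1}\frac1{a^{2w}}
 \sum_{(n,a)=1}\frac{A(n)\chi_{8d}(n)g_z(ln)}{n^s}.
\end{equation}
Abbreviate $P_p(\chi_{8d}(p)p^{-s})$ to $P_p$. The sum over $n$ is $g_z(l)$ times an
Euler product. Its factor is $1$ if $p\mid a$, is $P_p^{-1}$ if $p\mid l$, and is
$1+g_z(p)(P_p^{-1}-1)$ otherwise. So this sum equals
\[
 g_z(l)\,L(s,\phi\otimes\chi_{8d})\prod_{p\mid a}P_p
 \prod_{p\nmid al}\Big(1+\frac{1-P_p}{p^z-1}\Big).
\]
Over $B_1$ we have $1-P_p\ll\rho_p\,p^{-\sigma}$ and $\sigma+x>1$. By
\eqref{eq:rho}, the last product is holomorphic there and is bounded independently
of $d$ and $a$. The product over $p\mid a$ is $O(a)$ by (b). Thus the sum over $d$
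and $a$ in \eqref{eq:B1} is majorized by a constant times
\[
 \sum_{a\ge1}a^{1-2u}\ \sumflat_d|L(s,\phi\otimes\chi_{8d})|\,d^{-u},
\]
which converges locally uniformly over $B_1$ by Lemma \ref{lem:mean}.

\subsection{The region $B_2$}
Put $s'=s+w-\frac12$ and $\sigma'=\Re s'$, so that $\sigma'>\frac12$ over $B_2$.
Insert Lemma \ref{lem:hurwitz}(ii) in \eqref{eq:Z}. Over $B_0\cap B_2$ the sums
converge absolutely, because $|G_k(m)|\le m$. We get
\begin{equation}\label{eq:B2}
 Z(s,w,z)=l^{-w}\sum_{\psi\bmod8}\psi(l)
 \sum_{k\ne0}c_{\psi,\sgn k}(w)\,|k|^{w-1}F_{\psi,k}(s',z),
\end{equation}
where
\[
 F_{\psi,k}(s',z)=\sum_{n\text{ odd}}
 \frac{A(n)\psi(n)g_z(ln)G_k(ln)}{n^{s'+1/2}}=\prod_pF_p .
\]
Here $F_2=1$, and for odd $p$,
\[
 F_p=\sum_{j\ge0}
 \frac{A(p^j)\psi(p)^j\,g_z(p^{\,j+v_p(l)})\,G_k(p^{\,j+v_p(l)})}{p^{\,j(s'+1/2)}}.
\]

Let $\chi$ be the real primitive character inducing $n\mapsto\psi(n)(\frac kn)$. It
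depends only on $\psi$ and $k_1$. Its conductor is at most $8|k_1|$ and has the same
odd part as $|k_1|$, so each $\chi$ arises from $O(1)$ pairs $(\psi,k_1)$.

Write $t=\chi(p)p^{-s'}$, and let $\sigma'>\frac12$, $x>\frac12$. If $p\nmid2kl$,
then \eqref{eq:gauss} gives
\[
 F_p\,P_p(t)=\Big(1+A(p)t+\frac{A(p)t}{p^z-1}\Big)P_p(t)
 =1+O\big(\rho_p^2\,p^{-2\sigma'}+\rho_p\,p^{-\sigma'-x}\big).
\]
These error terms are summable over $p$ by \eqref{eq:rho}. If $p\mid2kl$, then
$P_p(t)\ll1$, and $F_p\ll p^{v_p(k_2)}$ by \eqref{eq:tail} and \eqref{eq:gauss}.
Therefore $F_{\psi,k}=L(s',\phi\otimes\chi)\prod_pF_pP_p(t)$ is holomorphic for
$\sigma'>\frac12$, $x>\frac12$, and
\[
 F_{\psi,k}(s',z)\ll|k|^\varepsilon k_2\,|L(s',\phi\otimes\chi)|.
\]
So \eqref{eq:B2} is majorized by a constant times
\[
 \sum_{k_2\ge1}k_2^{\,2u-1+2\varepsilon}
 \sum_\chi|L(s',\phi\otimes\chi)|\,q^{\,u-1+\varepsilon}.
\]
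We have $1-u>\frac54$ over $B_2$. By Lemma \ref{lem:mean}, the majorant converges
uniformly on any compact set over $B_2$ once $\varepsilon$ is small enough.

\subsection{The continuation to the central point}
The sets $B_1$ and $B_2$ are disjoint and both meet $B_0$. The three expressions
for $(w-1)Z$ agree on the overlaps, so they define one holomorphic function over
the connected set $B_0\cup B_1\cup B_2$. By Lemma \ref{lem:bochner} it extends over
the convex hull. Now
\begin{equation}\label{eq:hull}
 \tfrac3{10}\big(\tfrac13,\tfrac32,\tfrac23\big)
 +\tfrac7{10}\big(\tfrac54,-\tfrac14,\tfrac12\big)
 =\big(\tfrac{39}{40},\tfrac{11}{40},\tfrac{11}{20}\big).
\end{equation}
The first point is the vertex of the open octant $B_1$, and the second lies in the
closure of $B_2$. Hence the hull contains the open octant whose vertex is the right
side of \eqref{eq:hull}. In particular it contains $(\sigma,u,2u)$ whenever
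$(\sigma,u)$ lies in the connected set
\[
 U=\{\sigma>\tfrac25,\ u>\tfrac32\}\cup\{\sigma>\tfrac{39}{40},\ u>\tfrac{11}{40}\}.
\]
By \eqref{eq:ZD}, the function $(w-1)\zeta^{\{2\}}(2w)D_\phi(s,w;l)$ continues
holomorphically over $U$.

Next we reflect $U$. Put $w^*=w+3s-\frac32$. The map $(s,w)\mapsto(1-s,w^*)$ is an
affine involution that exchanges $w$ and $w^*$. Let $U^*$ be the image of $U$ under
this map, and set
\[
 \Gamma_\phi(s)=\Big(\frac8\pi\Big)^{3s/2}
 \prod_{i=1}^3\Gamma\Big(\frac{s-\gamma_i}2\Big),
 \qquad h(w)=(2w-1)\zeta^{\{2\}}(2w).
\]
By (b), $\Gamma_\phi(s)$ is holomorphic and nonzero for $\sigma>\frac25$. The
function $h$ is entire and has no zero with $u>\frac12$. Define
\[
 K_\phi(s,w)=(w-1)(w^*-1)\,\Gamma_\phi(s)D_\phi(s,w;l).
\]
Then $h(w)h(w^*)K_\phi(s,w)$ is holomorphic over $U$, and the same holds for
$\tphi$. Over the nonempty set
\[
 U\cap U^*=\{\tfrac25<\sigma<\tfrac35,\ u>\tfrac32,\ \Re w^*>\tfrac32\},
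\]
the series for $D_\phi(s,w;l)$ and $D_{\tphi}(1-s,w^*;l)$ both converge absolutely.
Since $\chi_{8d}$ is even and primitive of conductor $8d$, applying (a) term by term
gives
\begin{equation}\label{eq:FE}
 K_\phi(s,w)=K_{\tphi}(1-s,w^*).
\end{equation}
This continues $h(w)h(w^*)K_\phi(s,w)$ over $U\cup U^*$, and then, by Lemma
\ref{lem:bochner}, over the convex hull $V$ of $U\cup U^*$. So $K_\phi$ is
holomorphic over the part of $V$ where $u>\frac12$ and $\Re w^*>\frac12$, and
\eqref{eq:FE} remains valid there.

The midpoint of $(\sigma,u)$ and its image is
$(\frac12,\,u+\frac32(\sigma-\frac12))$, and
\[
 \tfrac{11}{40}+\tfrac32\big(\tfrac{39}{40}-\tfrac12\big)=\tfrac{79}{80}.
\]
Thus $V$ contains $(\frac12,u)$ for every $u>\frac{79}{80}$. As
\begin{equation}\label{eq:centre}
 K_\phi(\tfrac12,w)=\Gamma_\phi(\tfrac12)\,(w-1)^2D_\phi(\tfrac12,w;l),
\end{equation}
we have obtained the continuation of $(w-1)^2D_\phi(\frac12,w;l)$.

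\subsection{The polar part}
For $\sigma>3$ the point $(\sigma,1,2)$ lies in $B_0$, so we may take the residue of
\eqref{eq:Z} at $w=1$ term by term. Lemma \ref{lem:hurwitz}(i), \eqref{eq:ZD} and
$\zeta^{\{2\}}(2)=\pi^2/8$ give
\begin{equation}\label{eq:line}
 K_\phi(s,1)=3(s-\tfrac12)\,\Gamma_\phi(s)R_\phi(s;l).
\end{equation}
By convexity, $V$ contains $(\sigma,1)$ for all $\sigma\ge\frac12$. Hence
\eqref{eq:line} holds for $\sigma>\frac12$, and it continues
$(s-\frac12)R_\phi(s;l)$ holomorphically to a neighbourhood of $s=\frac12$.

Use $w-1$ and $w^*-1$ as coordinates near $(s,w)=(\frac12,1)$. By \eqref{eq:FE}, the
Taylor expansion of $K_\phi$ has the shape
\[
 K_\phi=a_\phi+b_\phi(w^*-1)+b_{\tphi}(w-1)+\cdots,\qquad a_\phi=a_{\tphi}.
\]
On the line $w=1$ we have $w^*-1=3(s-\frac12)$, so \eqref{eq:line} gives
$a_\phi=3\Gamma_\phi(\frac12)r_\phi(l)$. If this vanishes, then \eqref{eq:line} also
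gives $b_\phi=\Gamma_\phi(\frac12)R_\phi(\frac12;l)$, and likewise for $\tphi$. On
the line $s=\frac12$ we have $w^*=w$, so
\[
 K_\phi(\tfrac12,w)=a_\phi+(b_\phi+b_{\tphi})(w-1)+O(|w-1|^2).
\]
Since $\Gamma_{\tphi}(\frac12)/\Gamma_\phi(\frac12)=\kappa_\phi$, Theorem
\ref{thm:pole} now follows from \eqref{eq:centre}. \qed

\section{Proof of Theorems \ref{thm:det} and \ref{thm:indep}}\label{sec:det}

For $e\in\{1,2\}$, put
\[
 E_{\phi,p}(s;e)=\sum_{\substack{j\ge0\\ j\equiv e\ (\mathrm{mod}\ 2)}}A(p^j)p^{-js}
 \qquad(\sigma\ge\tfrac12).
\]
With $t=p^{-s}$, these are the odd and even parts of $1/P_p(t)$, so
\begin{equation}\label{eq:E}
 E_{\phi,p}(s;1)=\frac{A(p)t+t^3}{P_p(t)P_p(-t)},\qquad
 E_{\phi,p}(s;2)=\frac{1+\overline{A(p)}t^2}{P_p(t)P_p(-t)}.
\end{equation}
The vector
$\mathbf E_{\phi,p}=(E_{\phi,p}(\frac12;1),E_{\phi,p}(\frac12;2))\in\mathbb C^2$
is nonzero, because its coordinates add up to $1/P_p(p^{-1/2})$.

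Let $\delta_\phi=1$ if $\phi=\tphi$, and $\delta_\phi=0$ otherwise. The next two
lemmas are shortened versions of local computations in
\cite[Lemmas 3.1 and 4.1]{HH22}.

\begin{lemma}\label{lem:product}
Let $S$ be a finite set of odd primes that contains all odd primes up to a
sufficiently large bound depending on $\phi$. There is a constant $C_{\phi,S}\ne0$
such that, for every $l=\prod_{p\in S}p^{e_p}$ with $e_p\in\{1,2\}$,
\[
 \lim_{s\to\frac12^+}(s-\tfrac12)^{\delta_\phi}R_\phi(s;l)
 =C_{\phi,S}\prod_{p\in S}E_{\phi,p}(\tfrac12;e_p).
\]
\end{lemma}

\begin{proof}
For $\sigma>\frac12$, the series $R_\phi(s;l)$ has the Euler product
\[
 \frac4{\pi^2}\prod_{p\in S}\frac{p\,E_{\phi,p}(s;e_p)}{p+1}
 \prod_{p\notin S\cup\{2\}}T_p(s),\qquad
 T_p(s)=E_{\phi,p}(s;2)-\frac{E_{\phi,p}(s;2)-1}{p+1}.
\]
The reciprocal of the local factor $L_p(2s,\sym^2\phi)$ is
\[
 P_p(t)P_p(-t)\big(1-\overline{A(p)}t^2+A(p)t^4-t^6\big),
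\]
which by (b) is bounded and nonzero for $\sigma\ge\frac12$. So \eqref{eq:E} and
\eqref{eq:tail} give
\[
 T_p(s)/L_p(2s,\sym^2\phi)=1+O(\rho_p^2\,p^{-2})=1+O(p^{-6/5}),
\]
uniformly for $\sigma\ge\frac12$. If $S$ contains the small odd primes, the product
of these ratios over $p\notin S\cup\{2\}$ is continuous and nonzero for
$\sigma\ge\frac12$. Now apply (c).
\end{proof}

\begin{lemma}\label{lem:separate}
If $\phi\ne\phi'$, then $\mathbf E_{\phi,p}$ and $\mathbf E_{\phi',p}$ are linearly
independent for infinitely many primes $p$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the $p$-th coefficients of $\phi$ and $\phi'$, and put
$\Delta=A-A'$. If the two vectors are dependent, then \eqref{eq:E} gives
$(pA+1)(p+\overline{A'})=(pA'+1)(p+\overline A)$, that is,
\[
 p^2\Delta=p\,(A\overline\Delta-\overline A\Delta)+\overline\Delta .
\]
By (b) we get $p^2|\Delta|\le(6p^{7/5}+1)|\Delta|$, which forces $\Delta=0$ when $p$
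is large. The lemma follows from (d).
\end{proof}

We finish with a variant of Dedekind's argument for the independence of characters.
See \cite{KMP99} for a version for multiplicative functions.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Suppose that there is a nontrivial relation
$\sum_{i}c_iL(\frac12,\phi_i\otimes\chi_{8d})=0$, valid for all positive odd
square-free $d$ coprime to $M$. Discard the forms with $c_i=0$. If any remaining form
is self-dual, number the forms so that $\phi_1$ is self-dual. Let $\mathcal F$ be
the set consisting of the $\phi_i$ and their duals.

By Lemma \ref{lem:separate}, there are distinct odd primes $p_f$, one for each
$f\in\mathcal F\setminus\{\phi_1\}$, such that $\mathbf E_{f,p_f}$ and
$\mathbf E_{\phi_1,p_f}$ are independent. Choose a finite set $S$ of odd primes that
contains the $p_f$ and the odd prime factors of $M$, and to which Lemma
\ref{lem:product} applies for every form in $\mathcal F$.

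Let $l=\prod_{p\in S}p^{e_p}$ with $e_p\in\{1,2\}$. For odd $d$ we have
$\chi_{8d}(l)=0$ unless $(d,M)=1$. Therefore $\sum_ic_iD_{\phi_i}(\frac12,w;l)$
vanishes identically. Take the coefficient of $(w-1)^{-2}$ if $\phi_1$ is self-dual,
and that of $(w-1)^{-1}$ otherwise. By Lemma \ref{lem:product}, $r_f(l)=0$ whenever
$f\in\mathcal F$ is not self-dual. So in either case, Theorem \ref{thm:pole} and Lemma
\ref{lem:product} give
\begin{equation}\label{eq:relation}
 \sum_{f\in\mathcal F}C_f\prod_{p\in S}E_{f,p}(\tfrac12;e_p)=0,
\end{equation}
with constants $C_f$ independent of the $e_p$. Since
$\phi_1\notin\{\phi_i,\tphi_i\}$ for $i\ne1$, we have
$C_{\phi_1}=3^{\delta_{\phi_1}}c_1C_{\phi_1,S}\ne0$.

As \eqref{eq:relation} holds for every choice of the $e_p$, it says that
\[
 \sum_{f\in\mathcal F}C_f\bigotimes_{p\in S}\mathbf E_{f,p}=0
 \qquad\text{in }\bigotimes_{p\in S}\mathbb C^2 .
\]
For each $p\in S$ choose a linear form $\lambda_p$ on $\mathbb C^2$ with
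$\lambda_p(\mathbf E_{\phi_1,p})=1$. When $p=p_f$, require also that
$\lambda_p(\mathbf E_{f,p})=0$. Applying $\bigotimes_p\lambda_p$ to the last identity
gives $C_{\phi_1}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Theorem \ref{thm:indep} with $r=2$ shows that $\phi'=\phi$ or $\phi'=\tphi$. With
$r=1$, it provides a positive odd square-free $d$ coprime to $M$ for which
$L(\frac12,\phi'\otimes\chi_{8d})\ne0$. Hence $\phi'=\phi$ implies $\kappa=1$, and by
\eqref{eq:dual}, $\phi'=\tphi$ implies $\kappa=\kappa_\phi$.

Put $G=\prod_i\Gamma(\frac14-\frac{\gamma_i}2)$. Since
$\{-\gamma_i\}=\{\overline{\gamma_i}\}$, we have $\kappa_\phi=\overline G/G$. If $G$
is not real, then $\kappa_\phi\ne1$, and so both implications are equivalences.
\end{proof}

\end{document}
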